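\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{On the local central limit theorem for spin systems:\\ a proof by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Procacci and Scoppola that, for finite spins with an absolutely summable pair potential and at any temperature, the integral central limit theorem implies the local one. A single summation by parts replaces decimation and cluster expansion.
\end{abstract}

\section{Introduction}

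The integral central limit theorem for the total spin of a lattice system gives the probability of intervals whose length is comparable with the standard deviation. The local theorem gives the probability of each single value, which is what one needs to compare the canonical and grand canonical ensembles. Dobrushin and Tirozzi \cite{DT} showed that for finite range interactions the first statement implies the second.

Campanino, Capocaccia and Tirozzi \cite{CCT} extended this implication to translation invariant pair potentials with $\sum_x|J(x)|^{1/2}<\infty$, and Endo and Margarint \cite{EM} to absolutely summable potentials at high temperature. Procacci and Scoppola \cite{PS} then obtained it for absolutely summable pair potentials at every temperature. Their proof passes to a sparse sublattice and bounds the characteristic function there by two polymer expansions, one for small and one for large frequencies. Endo, Fern\'andez, Margarint and Nguyen \cite{EFMN} later treated continuous spins by a variant of this method.

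In this note we prove the theorem of \cite{PS} without decimation, without expansions and without splitting the frequencies. The proofs just mentioned establish Gaussian or exponential decay of the characteristic function, but the Fourier argument only needs an integrable majorant. We show that in any finite volume $\La$ the characteristic function of the total spin $S$ is at most ${\rm const}/(|\La|t^2)$ in modulus for $0<|t|\le\pi$. The reason is that the generator of the Metropolis dynamics \cite{Me} multiplies $e^{itS}$ by a function which is large everywhere and changes little when one spin is moved. We divide by this function and sum by parts once.

This is a discrete form of the classical method of non-stationary phase (see \cite[Section 7.7]{Ho}), and the symmetrization involved is the one behind Stein's exchangeable pairs \cite{St}. The closest earlier argument we know is due to R\"ollin and Ross \cite[Section 3]{RR}, who use reversible Markov chains to prove local limit theorems, for the Curie--Weiss model among others. They normalize by the mean jump probabilities and therefore need to control the variances of these probabilities. We normalize configuration by configuration, so no concentration estimate is required. We also mention that Chang \cite{Ch} used the Edwards--Sokal coupling to bound the point probabilities of $S$ by $O(|\La|^{-1/2})$ for Ising spins with summable couplings. None of these results is used below. Apart from finite sums, we need only Fourier inversion and dominated convergence.

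\section{The model}

The setting is that of \cite{PS}. Let $I\subset\Z$ be a finite set of at least two consecutive integers, and let $\sigma=\max_{b\in I}|b|$. The couplings $J_{xy}=J_{yx}$, $x,y\in\Z^d$, are real numbers of arbitrary sign, with $J_{xx}=0$ and
\begin{equation}\label{condj}
J=\sup_{x\in\Z^d}\sum_{y\in\Z^d}|J_{xy}|<\infty .
\end{equation}
The inverse temperature is absorbed in the couplings. We assume neither that $J$ is small nor that the couplings are translation invariant.

For a finite nonempty set $\La\subset\Z^d$ and a boundary condition $\omega\in I^{\Z^d}$, the Gibbs measure on $\Omega_\La=I^\La$ is
\begin{equation}\label{gibbs}
\PP^\omega_\La(s)=\frac1{Z^\omega_\La}\exp\Big\{\sum_{\{x,y\}\subset\La}J_{xy}s_xs_y+\sum_{x\in\La}\sum_{y\notin\La}J_{xy}s_x\omega_y\Big\},
\end{equation}
where $Z^\omega_\La$ is the normalization. We write $\EE^\omega_\La$ for its expectation and $S_\La=\sum_{x\in\La}s_x$ for the total spin. When $\La$ is the cube $\La_n=\{-n,\dots,n\}^d$ we abbreviate these to $\PP^\omega_n$, $\EE^\omega_n$ and $S_n$. With $D_n$ the variance of $S_n$, put
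$$
\bar S_n=\frac{S_n-\EE^\omega_n(S_n)}{\sqrt{D_n}},\qquad z_n(p)=\frac{p-\EE^\omega_n(S_n)}{\sqrt{D_n}}\quad(p\in\Z).
$$

\begin{definition}
The sequence $\PP^\omega_n$ satisfies the integral central limit theorem if
\begin{equation}\label{var}
D_n/|\La_n|\longrightarrow\alpha\in(0,\infty)
\end{equation}
and $\bar S_n$ converges in distribution to a standard Gaussian variable.
\end{definition}

\begin{definition}
The sequence $\PP^\omega_n$ satisfies the local central limit theorem if \eqref{var} holds and
\begin{equation}\label{lclt}
\sup_{p\in\Z}\Big|\sqrt{D_n}\,\PP^\omega_n(S_n=p)-\frac{e^{-z_n(p)^2/2}}{\sqrt{2\pi}}\Big|\longrightarrow0 .
\end{equation}
\end{definition}

\begin{theorem}[Procacci and Scoppola \cite{PS}]\label{main}
Assume \eqref{condj}. For every boundary condition $\omega$, the integral central limit theorem for $\PP^\omega_n$ implies the local central limit theorem.
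\end{theorem}

Section 3 reduces the theorem to one inequality, and Section 4 proves that inequality.

\section{Preliminaries}

Define
$$
\psi_n(u)=\EE^\omega_n\big(e^{iu\bar S_n}\big)\,{\bf 1}_{\{|u|\le\pi\sqrt{D_n}\}},\qquad u\in\R .
$$
Fourier inversion, for the integer valued variable $S_n$ and for the Gaussian density, gives
$$
\sqrt{D_n}\,\PP^\omega_n(S_n=p)-\frac{e^{-z_n(p)^2/2}}{\sqrt{2\pi}}
=\frac1{2\pi}\int_\R\big(\psi_n(u)-e^{-u^2/2}\big)\,e^{-iuz_n(p)}\,du .
$$
Hence \eqref{lclt} holds as soon as
\begin{equation}\label{L1}
\int_\R\big|\psi_n(u)-e^{-u^2/2}\big|\,du\longrightarrow0 .
\end{equation}
This reduction is classical. The model enters only through the next lemma.

\begin{lemma}\label{key}
Let $K=2\pi^2(1+J)e^{2J\sigma}$. For every finite nonempty $\La\subset\Z^d$, every $\omega$ and every $0<|t|\le\pi$,
$$
\big|\EE^\omega_\La\big(e^{itS_\La}\big)\big|\le\frac{K}{|\La|\,t^2}.
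$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.}
Since $\bar S_n$ converges in distribution to a standard Gaussian and $D_n\to\infty$, we have $\psi_n(u)\to e^{-u^2/2}$ for every $u$. By \eqref{var}, the number $B=\sup_nD_n/|\La_n|$ is finite. Lemma \ref{key} with $t=u/\sqrt{D_n}$ gives
$$
|\psi_n(u)|\le\min\{1,\,KB/u^2\}
$$
for all $n$ and all $u\ne0$. The right side is integrable on $\R$, so \eqref{L1} follows by dominated convergence. $\Box$

\section{Proof of Lemma \ref{key}}

Fix $\La$, $\omega$ and $t$, and write
$$
N=|\La|,\qquad \PP=\PP^\omega_\La,\qquad f(s)=e^{itS_\La(s)},\qquad \eps=|1-e^{it}|\ge\frac{2|t|}{\pi}.
$$
Let $e_x\in\Z^\La$ be the unit vector at $x$. Two configurations $s,s'\in\Omega_\La$ are \emph{neighbors}, written $s\sim s'$, if $s'=s\pm e_x$ for some $x\in\La$. The local field
$$
m_x(s)=\sum_{y\in\La}J_{xy}s_y+\sum_{y\notin\La}J_{xy}\omega_y
$$
satisfies $|m_x(s)|\le J\sigma$. By \eqref{gibbs}, $\PP(s+\eta e_x)=e^{\eta m_x(s)}\PP(s)$ whenever $\eta=\pm1$ and $s_x+\eta\in I$. Define the Metropolis rates and the function $W$ by
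$$
r_{x,\eta}(s)={\bf 1}_{\{s_x+\eta\in I\}}\min\{1,e^{\eta m_x(s)}\},
\qquad
W(s)=\sum_{x\in\La}\sum_{\eta=\pm1}r_{x,\eta}(s)\,(1-e^{i\eta t}),
$$
and let $c(s,s')=\min\{\PP(s),\PP(s')\}$. For a neighbor $s'=s+\eta e_x$ of $s$ we have $c(s,s')=\PP(s)r_{x,\eta}(s)$ and $f(s')=e^{i\eta t}f(s)$. Therefore
\begin{equation}\label{eigen}
\PP(s)\,W(s)\,f(s)=\sum_{s':\,s'\sim s}c(s,s')\,\big[f(s)-f(s')\big].
\end{equation}

\medskip
\noindent\underline{\it Bounding $|W|$ from below}

\smallskip
\noindent At each site at least one of $s_x+1$ and $s_x-1$ lies in $I$, and the corresponding rate is at least $e^{-J\sigma}$. Since $\Re(1-e^{\pm it})=\eps^2/2$, every $s\in\Omega_\La$ satisfies
\begin{equation}\label{large}
|W(s)|\ge\Re W(s)\ge\tfrac12e^{-J\sigma}N\eps^2>0 .
\end{equation}

\medskip
\noindent\underline{\it Bounding the increments of $W$}

\smallskip
\noindent Let $s\sim s'$ differ at the site $y$. If $x\ne y$, then $s_x=s'_x$ and $|m_x(s)-m_x(s')|=|J_{xy}|$. The function $v\mapsto\min\{1,e^v\}$ is $1$-Lipschitz, so $|r_{x,\eta}(s)-r_{x,\eta}(s')|\le|J_{xy}|$. If $x=y$, this difference is at most $1$, because all rates lie in $[0,1]$. Summing over $x$ and $\eta$ and using \eqref{condj}, we get
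\begin{equation}\label{slow}
|W(s)-W(s')|\le2(1+J)\,\eps .
\end{equation}

\medskip
\noindent\underline{\it Summing by parts}

\smallskip
\noindent Divide \eqref{eigen} by $W(s)$ and sum over $s$. As $c$ is symmetric, averaging the result with the same sum with $s$ and $s'$ exchanged gives
\begin{equation}\label{parts}
\EE^\omega_\La(f)=\frac12\sum_{(s,s'):\,s\sim s'}c(s,s')\,\big[f(s)-f(s')\big]\Big[\frac1{W(s)}-\frac1{W(s')}\Big].
\end{equation}
The weights $c(s,s')$ in this sum add up to at most $2N$, since $c(s,s')\le\PP(s)$ and each $s$ has at most $2N$ neighbors. The first bracket has modulus $\eps$. The second equals $[W(s')-W(s)]/[W(s)W(s')]$, which is bounded by \eqref{large} and \eqref{slow}. Hence
$$
\big|\EE^\omega_\La(f)\big|\le N\eps\cdot\frac{2(1+J)\,\eps}{\big(\frac12e^{-J\sigma}N\eps^2\big)^2}
=\frac{8(1+J)e^{2J\sigma}}{N\eps^2}\le\frac K{Nt^2}.\qquad\Box
$$

\section{Two remarks}

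The proof of Theorem \ref{main} is complete. The following remarks concern its scope.

\medskip
\noindent{\bf 1. Potentials that are not translation invariant.}
The decimation step in the arXiv version of \cite{PS} uses that
$$
J_{r_0}=\sup_{x\in r_0\Z^d}\ \sum_{y\in r_0\Z^d}|J_{xy}|
$$
is small for large $r_0$. This holds for translation invariant potentials, but it does not follow from \eqref{condj} alone. For example, if $J_{xy}=1$ when $y=-x\neq0$ and $J_{xy}=0$ otherwise, then $J=J_{r_0}=1$ for every $r_0$. The proof above uses only \eqref{condj}, so it establishes the theorem in the generality in which it is stated.

\medskip
\noindent{\bf 2. Lattice distributed spins.}
It is noted in \cite{PS} that the theorem extends to any finite set $I\subset a+h\Z$ with at least two points and maximal span $h>0$. In that case \eqref{lclt} is read with $\sqrt{D_n}/h$ in front of the probability and with $p\in a|\La_n|+h\Z$. Our argument covers this case too. Call $s$ and $s'$ neighbors if they differ at exactly one site, keep $c$ and $f$ as before, and set
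$$
W(s)=\sum_{x\in\La}\sum_{b\in I}\min\{1,e^{(b-s_x)m_x(s)}\}\,\big(1-e^{it(b-s_x)}\big).
$$
Then \eqref{eigen} still holds. By maximality of $h$, for each $b'\in I$ the differences $b-b'$, $b\in I$, generate $h\Z$. So $t^{-2}\sum_{b\in I}[1-\cos t(b-b')]$ is positive for $0<|t|\le\pi/h$. It also has a positive limit at $t=0$, and hence is bounded below on this range by some $\gamma=\gamma(I)>0$. The reasoning that gave \eqref{large} and \eqref{slow} now gives, for $0<|t|\le\pi/h$ and $s\sim s'$,
$$
|W(s)|\ge\gamma e^{-2J\sigma^2}Nt^2,\qquad |W(s)-W(s')|\le4\sigma|I|(1+2J\sigma^2)\,|t| .
$$
Moreover $|f(s)-f(s')|\le2\sigma|t|$, and each configuration has fewer than $|I|N$ neighbors. Thus \eqref{parts} yields Lemma \ref{key} for $0<|t|\le\pi/h$, with a constant depending only on $I$ and $J$. Section 3 then applies with the cutoff $|u|\le\pi\sqrt{D_n}/h$.

\end{document}
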